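\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Feg}{Feg}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
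\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\FS}{\mathbf{S}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bn}{\underline{n}}
\newcommand{\hypothesis}[1]{\begin{center}\fbox{\parbox{0.85\textwidth}{\textbf{Hypothesis.} \emph{#1}}}\end{center}}

\title[Crossed $S$-matrices and Fourier matrices for $G(e,e,n)$]{Crossed $S$-matrices and Fourier matrices for the reflection groups $G(e,e,n)$ with automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every family of unipotent characters of the complex reflection group $G(e,e,n)$, we construct a braided $\ZZ/e\ZZ$-crossed category whose crossed $S$-matrices are Fourier matrices for all the cosets of $G(e,e,n)$ in $G(e,1,n)$. Every entry is computed: between two degenerate symbols, the correction terms come from the smaller groups $G(e/k,e/k,n/k)$. We deduce that the Verlinde coefficients are algebraic integers, rational in the untwisted case, and we determine exactly when a change of signs makes the untwisted ones non-negative. The case $n=2$ is that of dihedral groups, with or without automorphism.
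\end{abstract}

\maketitle

A family of unipotent characters of a finite reductive group comes with a Fourier matrix and with eigenvalues of the Frobenius. Analogous data exist when there is no reductive group. They were found by Lusztig \cite{Lu} for dihedral groups and by Malle \cite{Ma} for the groups $G(e,1,n)$ and $G(e,e,n)$, and one would like to read them off a braided category. When the reflection group is twisted by an automorphism, rows and columns are indexed by different sets \cite{GM}. Deshpande \cite{De} proposed that the Fourier matrix should then be a crossed $S$-matrix. Lacabanne \cite{La1} confirmed this for the big family of the dihedral groups $G(e,e,2)$ and for that of ${}^2\!F_4$.

The untwisted theory has since advanced. For $G(e,1,n)$, Cuntz \cite{Cu} had shown that the Verlinde coefficients are integers, and Lacabanne \cite{La3} categorified all the families with quantum general linear groups, after the case of cyclic groups was settled by Bonnaf\'e and Rouquier \cite{BR}. For $G(e,e,n)$, Lacabanne, Tubbenhauer and Vaz \cite{LTV} treated one family, whose symbols have only the entries $0$ and $1$. They mention twisted groups as a setting in which crossed $S$-matrices might be useful.

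The groups $G(e,e,n)$ present a difficulty that $G(e,1,n)$ does not. A symbol with a cyclic symmetry, called degenerate, labels several unipotent characters, and the determinantal formula that works for $G(e,1,n)$ does not distinguish them. It gives only a \emph{pre-Fourier} matrix. The existence of a Fourier matrix refining it was conjectured by Lasy \cite[Conjecture 5.4.34]{Las}, as reported in \cite{Mi}. A dihedral group has at most one degenerate symbol, and the two missing numbers are found in \cite{La1} from the relations of $SL_2(\ZZ)$. In general whole matrices are missing.

We extend the dihedral theorems of \cite{La1} to all $e$ and $n$, all families, and all cosets of $G(e,e,n)$ in $G(e,1,n)$, degenerate symbols included. We write down explicit unitary matrices which refine the pre-Fourier matrix and send unipotent degrees to fake degrees. Our main result, Theorem~\ref{thm:main}, is that the $e$ matrices attached to a family are the crossed $S$-matrices of a single braided $\ZZ/e\ZZ$-crossed category. Their Verlinde coefficients are therefore integral (Corollary~\ref{cor:verlinde}). The neutral component of the category is slightly degenerate in the sense of \cite{La2}. It can be replaced by a non-degenerate category exactly when $e$ is odd or the multiplicities smaller than $e$ of the entries of the symbols all have the same parity (Theorem~\ref{thm:positivity}). Exceptional automorphisms, such as triality for $G(2,2,4)$, are not considered.

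The shape of our formula is due to Fuchs, Schellekens and Schweigert \cite{FSS}. They expressed the $S$-matrix of a simple current extension through auxiliary matrices indexed by fixed points (see also \cite{Ba}), and conjectured that for Wess--Zumino--Witten models these are the $S$-matrices of the orbit Lie algebras. The main step of this paper, Theorem~\ref{thm:fixed}, proves the corresponding statement for our categories, with all its phases. The proof combines the Pieri rule with a maximum principle.

The plan is the following. Section~\ref{sec:cat} reduces crossed $S$-matrices to fixed point matrices and establishes three general properties of the latter. Section~\ref{sec:fourier} is combinatorial and defines the Fourier matrices. In Section~\ref{sec:gl} we construct the categories and prove the main results. Section~\ref{sec:examples} recovers the dihedral case and gives two further examples.

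\section{De-equivariantization and crossed $S$-matrices}\label{sec:cat}

\subsection{Notations}

The base field is $\CC$. We fix $e\geq2$ and put $A=\ZZ/e\ZZ$. For $t$ real, let $\ex(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\zeta^t=\ex(t/e)$. The order of $h\in A$ is denoted by $|h|$.

Pivotal structures are not assumed to be spherical, and all traces and dimensions are the right ones, with the conventions of \cite{La1,La2}. Let $\cB$ be a braided pivotal fusion category, with braiding $c$ and associated twist $\theta$, and let $S_{X,Y}=\tr(c_{Y,X}\circ c_{X,Y})$. We use the following facts from \cite[Sections 2.2 and 2.3]{La2}. The matrix $S$ is symmetric. For $Y$ simple, $X\mapsto S_{X,Y}/\dim Y$ is a character of $\Gr(\cB)$. Finally there is a constant $\tau^-$ such that, for simple $X,Y,W$,
\[
 \theta_X\theta_YS_{X,Y}=\sum_ZN_{X,Y}^Z\theta_Z\dim Z,\qquad
 \sum_Z\theta_Z^{-1}\dim(Z)S_{Z,W}=\tau^-\theta_W\dim W.
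\]

We say that $\cB$ is \emph{slightly degenerate} if its symmetric center is $\sVec$, with odd line $\Pi$ of dimension $-1$ and twist $1$. Then $\theta$ defines an operator and $S$ a bilinear form on
\[
 R(\cB)=\CC\otimes\Gr(\cB)/([\Pi]+1),
\]
and this form is non-degenerate \cite[Theorem 3.7]{La2}. Expanding $S_{X,Z}S_{Y,Z}$ as $\dim(Z)\sum_WN_{X,Y}^WS_{W,Z}$ and applying the two identities above gives, for $x,y\in R(\cB)$,
\begin{equation}\label{eq:gauss}
 \sum_ZS(x,Z)\,\theta_Z^{-1}S(Z,y)=\tau(\cB)\,S(\theta x,\theta y),\qquad
 \tau(\cB)=\sum_Z\theta_Z^{-1}\dim(Z)^2,
\end{equation}
where $Z$ now runs over the simple objects up to tensoring by $\Pi$.

\subsection{De-equivariantization}\label{sec:deeq}

We recall the construction of Brugui\`eres and M\"uger \cite{Br,Mu}. Let $\cX$ be a semisimple braided pivotal tensor category and $K$ a group of invertible objects of dimension $1$ and twist $1$, written additively. These objects have trivial self-braiding, so they span a copy of the symmetric category of $K$-graded vector spaces. Let $\cX/K$ be the idempotent completion of the category with objects $FX$, for $X\in\cX$, and morphisms
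\[
 \Hom(FX,FY)=\bigoplus_{h\in K}\Hom_{\cX}(X,h\otimes Y).
\]
It is semisimple and $F$ is a pivotal tensor functor. If the objects of $K$ are transparent, then $\cX/K$ and $F$ are braided. Morphisms in the summand indexed by $h$ are said to have \emph{weight} $h$. Weights add under composition and tensor product, and an endomorphism of non-zero weight has trace zero.

Let $X$ be simple, with a finite cyclic stabilizer $K_X$. Then $\End(FX)$ is a twisted group algebra of $K_X$, so there are automorphisms $u_X^h$ of weight $h\in K_X$ with $u_X^hu_X^{h'}=u_X^{h+h'}$. We call such a family a \emph{splitting}. The simple summands of $FX$ are the images $X_\chi$ of the idempotents
\[
 \frac1{\#K_X}\sum_{h\in K_X}\overline{\chi(h)}\,u_X^h,\qquad\chi\in\widehat{K_X}.
\]
They are pairwise non-isomorphic, of dimension $\dim(X)/\#K_X$. As $X$ runs over representatives of the $K$-orbits, each simple object of $\cX/K$ is obtained once.

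\subsection{Crossed $S$-matrices}\label{sec:crossed}

\hypothesis{In the rest of this section, $\cC$ is a slightly degenerate category and $\Sigma\in\cC$ is an invertible object of order $e$, of dimension $1$ and of twist $1$. We identify $h\in A$ with $\Sigma^{h}$.}

A simple object $X$ has \emph{degree} $d\in A$ if its double braiding with $\Sigma$ is $\zeta^{-d}$. In that case $\theta_{\Sigma^h\otimes X}=\zeta^{-hd}\theta_X$, so $\#A_X$ divides $d$.

By the theorem of Kirillov and M\"uger \cite{Ki,Mu}, $\cD=\cC/A=\bigoplus_d\cD_d$ is a braided $\ZZ/e\ZZ$-crossed category whose equivariantization is $\cC$, with forgetful functor $F$. The autoequivalence $T_d$ fixes the objects $FX$ and acts on morphisms of weight $h$ by $\zeta^{\pm hd}$, the sign being a matter of convention. Hence $X_\chi$ is $T_d$-stable if and only if $\#A_X$ divides $d$. The equivariant structure of $FX$ then restricts to an isomorphism $\gamma\colon T_d(X_\chi)\to X_\chi$, and we always use this one.

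The \emph{crossed $S$-matrix} $S_{0,d}$ of \cite{De,La1} has rows indexed by the $T_d$-stable simple objects $X_\chi$ of $\cD_0$ and columns indexed by the simple objects $Y_\psi$ of $\cD_d$. Its entry is the trace of $(\gamma\otimes\id)\circ c_{Y_\psi,X_\chi}\circ c_{X_\chi,Y_\psi}$. By the definition of the braiding of an equivariantization, this morphism is the restriction of $F(c_{Y,X}\circ c_{X,Y})$. Inserting the two idempotents and keeping the terms of weight zero, we get
\begin{equation}\label{eq:crossed}
 (S_{0,d})_{X_\chi,Y_\psi}=\frac1{\#A_X\,\#A_Y}\sum_{h\in A_X\cap A_Y}\overline{\chi(h)}\psi(h)\,S^h_{X,Y},
\end{equation}
where
\[
 S^h_{X,Y}=\tr\bigl(F(c_{Y,X}\circ c_{X,Y})\circ(u_X^h\otimes(u_Y^h)^{-1})\bigr).
\]
The number $S^h_{X,Y}$ is defined for all simple $X$ and $Y$ fixed by $h$, whatever their degrees. For $d=0$, \eqref{eq:crossed} is the categorical form of the formula of \cite{FSS}.

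\subsection{Fixed point matrices}

Let $K\subset A$ be the subgroup of order $k$. Its centralizer in $\cC$ is spanned by the simple objects of degree divisible by $k$. Let $\cB_K$ be the de-equivariantization of this centralizer by $K$. It is braided, and between objects $FX$ its morphisms are those of $\cD$ with weights in $K$, with the same traces. Note that $\cB_A=\cD_0$.

\begin{lemma}\label{lem:BK}
The category $\cB_K$ is slightly degenerate and $\tau(\cB_K)=\tau(\cC)/k$.
\end{lemma}

\begin{proof}
The double centralizer of a fusion subcategory is generated by that subcategory and the symmetric center \cite[Corollary 3.11]{DGNO}. So the symmetric center of the centralizer of $K$ is generated by $K$ and $\Pi$. De-equivariantization commutes with taking centralizers \cite[Proposition 4.30]{DGNO}, whence the first claim.

The summands of $FX$ contribute $\theta_X^{-1}\dim(X)^2/\#K_X$ to $\tau(\cB_K)$, and the $K$-orbit of $X$ contributes $k$ times as much to $\tau(\cC)$. An orbit of degree $d$ not divisible by $k$ contributes $0$ to $\tau(\cC)$, because $\sum_{h\in K}\zeta^{hd}=0$.
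\end{proof}

Fix $h\in A$ of order $k$. Let $\cI^h$ be a set of representatives, up to $\Pi$, of the simple objects of $\cC$ fixed by $h$. For $X\in\cI^h$, choose $u_X^h$ of weight $h$ with $(u_X^h)^k=\id$. We regard $S^h$ and $\Theta=\diag(\theta_X)$ as matrices indexed by $\cI^h$.

\begin{proposition}\label{prop:fixed}\leavevmode
\begin{enumerate}
\item The matrix $S^h$ is invertible.
\item We have $S^h\Theta^{-1}S^h=\tau(\cC)\,\Theta S^h\Theta$.
\item Let $\Lambda$ be a simple object of degree divisible by $k$. Suppose that for each $X\in\cI^h$ the simple summands of $\Lambda\otimes X$ are pairwise non-isomorphic, even up to $\Pi$. If $\Pi^a\otimes Y$ is one of them, with $Y\in\cI^h$, then $\id\otimes u_X^h$ preserves $F(\Pi^a\otimes Y)$ and acts on it by $b\,(\id\otimes u_Y^h)$, where $b^k=1$. Put $B_{X,Y}=(-1)^ab$ in this case and $B_{X,Y}=0$ otherwise. Then
\[
 BS^h=S^h\diag(S_{\Lambda,Y}/\dim Y)_{Y\in\cI^h}.
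\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\cB_K$ for $K=\langle h\rangle$, which contains $FX$ for all $X\in\cI^h$. For an endomorphism $f$ of an object $Z$, let $[f]\in R(\cB_K)$ be the sum over the simple objects $W$ of $[W]$ times the trace of $f$ on $\Hom(W,Z)$. By naturality of the braiding, $S([f],[f'])$ is the trace of the double braiding composed with $f\otimes f'$. In particular $S^h_{X,Y}=S([u_X^h],[(u_Y^h)^{-1}])$.

Since $[u_X^l]=\sum_\chi\chi(l)[X_\chi]$, the elements $[u_X^l]$ form a basis of $R(\cB_K)$, where $X$ is taken up to $K$ and $\Pi$, and $l\in K_X$. The form $S$ pairs weight $l$ only with weight $-l$, and it is non-degenerate by Lemma~\ref{lem:BK}. This proves (1).

Apply \eqref{eq:gauss} to $x=[u_X^h]$ and $y=[(u_Y^h)^{-1}]$. Only the objects $Z=L_\chi$ with $L\in\cI^h$ contribute. For them $S(x,L_\chi)=\chi(h)S^h_{X,L}/k$ and $S(L_\chi,y)=\overline{\chi(h)}S^h_{L,Y}/k$. The left-hand side is thus $\frac1k(S^h\Theta^{-1}S^h)_{X,Y}$, and (2) follows from Lemma~\ref{lem:BK}.

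For simple $Z$ and $Z'$, a non-zero morphism $FZ\to FZ'$ of weight $h$ exists only if $Z\simeq\Sigma^h\otimes Z'$, and it is then unique up to a scalar. So $\id\otimes u_X^h$ has no component between a fixed summand of $\Lambda\otimes X$ and another summand, and its diagonal component on a non-fixed summand is zero. Its $k$-th power is the identity, so $b^k=1$. It follows that
\[
 [F\Lambda]\,[u_X^h]=[\id\otimes u_X^h]=\sum_{Y\in\cI^h}B_{X,Y}[u_Y^h].
\]
For every summand $W$ of $FY$ we have $S_{F\Lambda,W}/\dim W=S_{\Lambda,Y}/\dim Y$. Pairing the last display with the elements $[(u_Y^h)^{-1}]$ and using the character property of $S$ gives (3).
\end{proof}

\section{Fourier matrices for $G(e,e,n)$ with automorphism}\label{sec:fourier}

\subsection{Symbols and the pre-Fourier matrix}

A family of unipotent characters of $G(e,e,n)$ is determined by the multiset of entries of its symbols \cite[Section 6]{Ma}. This multiset consists of integers $0\leq w_1<\dots<w_r$ with multiplicities $\bn=(n_1,\dots,n_r)$ such that
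\[
 1\leq n_i\leq e,\qquad N:=\sum_in_i=em,\qquad n=\sum_in_iw_i-e\binom m2
\]
for some integer $m$. If all the $n_i$ equal $e$, one only gets families with one element.

\hypothesis{From now on we fix such a multiset, with $n_i<e$ for at least one $i$.}

A \emph{symbol} is a tuple $I=(I_1,\dots,I_r)$ of subsets of $A$ with $\#I_i=n_i$. Its \emph{row} of index $c\in A$ is $\{w_i\mid c\in I_i\}$. The group $A$ acts on symbols by translation. We write $A_I$ for the stabilizer of $I$ and $s(I)$ for its order, which divides $g=\gcd(e,n_1,\dots,n_r)$.

Cut $\{1,\dots,N\}$ into consecutive blocks $Y_1,\dots,Y_r$ of sizes $n_1,\dots,n_r$. A vector $x\in\ZZ^N$ is \emph{regular} if its entries in each block are distinct modulo $e$, and it then defines a symbol $[x]$. We write $|x|$ for the sum of the entries of $x$, $\bar x$ for its reduction to $\{0,\dots,e-1\}^N$, and $x+1$ for $x+(1,\dots,1)$. Put
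\[
 \delta(x)=|x|-m\binom e2,\qquad
 \epsilon(x)=(-1)^{\#\{a<b\,\mid\,\bar x_a<\bar x_b\}+(N-1)\lfloor\delta(\bar x)/e\rfloor},
\]
\[
 D(x,y)=\prod_{i=1}^r\det(\zeta^{-x_ay_b})_{a,b\in Y_i},\qquad
 \kappa=e^{-e/2}\ex\Bigl(-\frac{(e-1)(e+2)}8\Bigr).
\]
The \emph{defect} $\df[x]$ is the class of $\delta(x)$ in $A$; it is invariant under translation. The \emph{pre-Fourier matrix} $\bS$ and the matrix $\bT=\diag(\Fr I)$ are indexed by the symbols of all defects and given by
\[
 \bS_{[x],[y]}=\kappa^m\epsilon(x)\epsilon(y)D(x,y),\qquad
 \Fr[x]=\ex\Bigl(\frac{m(1-e^2)}{12}\Bigr)\prod_a\zeta^{-(x_a^2+ex_a)/2}.
\]
These are Malle's formulas (see also \cite{Cu}), up to a sign attached to each symbol. Sign conventions vary in the literature \cite{LTV}. Ours is chosen so that \eqref{eq:shift} below holds, and all our statements refer to it.

The \emph{special symbol} is $O=[o]$, where $o=(N-1,N-2,\dots,0)$. Each residue occurs $m$ times in $o$, which gives $\df O=0$ and $\Fr O=1$. Some $O_i$ is a proper arc of $A$, so $s(O)=1$.

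The following lemma is essentially contained in \cite{Ma,Cu}. We include a proof because the exact constants matter later.

\begin{lemma}\label{lem:pre}
The matrix $\bS$ is well defined, symmetric and unitary. We have $\bS^4=1$, $\bS^2\bT=\bT\bS^2$ and $\bS\bT^{-1}\bS=\bT\bS\bT$, hence $(\bS\bT)^3=1$. Moreover
\begin{equation}\label{eq:shift}
 \bS_{I+1,J}=\zeta^{-\df J}\,\bS_{I,J},\qquad \Fr(I+1)=\zeta^{-\df I}\Fr I.
\end{equation}
\end{lemma}

\begin{proof}
Exchanging two adjacent entries of a regular vector within a block changes the signs of both $\epsilon$ and $D$, so $\bS$ is well defined. Let $S_1=(\zeta^{-cc'}/\sqrt e)_{c,c'\in A}$ and $T_1=\diag(\zeta^{-(c^2+ec)/2})$. Then $S_1$ is symmetric and unitary, $S_1^4=1$, and $S_1^2$ commutes with $T_1$. Completing the square and using the Gauss sum $\sum_c\zeta^{(c^2+ec)/2}=\sqrt e\,\ex(\frac{1-e}8)$ gives $S_1T_1^{-1}S_1=\ex(\frac{1-e}8)T_1S_1T_1$.

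In the basis of wedge products with signs $\epsilon(x)$, we have $\bS=\alpha\bigotimes_i\bigwedge^{n_i}S_1$ and $\bT=\mu\bigotimes_i\bigwedge^{n_i}T_1$, with $\alpha=\ex(-m(e-1)(e+2)/8)$ and $\mu=\ex(m(1-e^2)/12)$. The relations follow from $\alpha^4=1$ and $\alpha\ex(N(1-e)/8)=\mu^3$.

Let $p$ be the number of entries of $\bar x$ equal to $e-1$. Replacing $x$ by $x+1$ changes the number of increasing pairs by $p(N-p)\equiv p(N-1)$ modulo $2$, and adds $e(m-p)$ to $\delta(\bar x)$. Therefore
\begin{equation}\label{eq:eps}
 \epsilon(x+1)=(-1)^{m(N-1)}\epsilon(x)=(-1)^{m(e-1)}\epsilon(x).
\end{equation}
On the other hand, $D(x,y)$ is multiplied by $\zeta^{-|y|}=(-1)^{m(e-1)}\zeta^{-\delta(y)}$. This gives the first half of \eqref{eq:shift}. The second half is read off the definition.
\end{proof}

\subsection{Degenerate symbols}

Let $k$ divide $g$ and put $e'=e/k$. Reduction modulo $e'$ identifies the symbols fixed by the subgroup of order $k$ with the symbols for the data $(e',\bn/k)$. These data have the same $m$ and describe a family of $G(e/k,e/k,n/k)$. We denote its pre-Fourier matrix by $\bS^{(k)}$ and view it as indexed by the fixed symbols. Other objects attached to the reduced data carry a prime.

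On vectors, the identification is given by the map $\iota\colon\ZZ^{N/k}\to\ZZ^N$ which replaces each entry $c$ by the sequence $c,c+e',\dots,c+(k-1)e'$. We shall need the auxiliary sign
\[
 \omega(x)=(-1)^{\delta(x)+\lfloor\delta(x)/e\rfloor}\epsilon(x).
\]

\begin{lemma}\label{lem:reduce}
For regular $x\in\ZZ^{N/k}$ we have $\delta(\iota x)=k\delta'(x)$ and $\Fr[\iota x]=\Fr'[x]$. The sign $\omega(\iota x)\,\omega'(x)^k$ does not depend on $x$.
\end{lemma}

\begin{proof}
The first equality follows from $\sum_{j=0}^{k-1}(c+je'-\frac{e-1}2)=k(c-\frac{e'-1}2)$. With the Bernoulli polynomial $B_2(t)=t^2-t+\frac16$, the eigenvalue of the Frobenius reads
\[
 \Fr[y]=\ex\Bigl(\frac m{12}-\frac e2\sum_aB_2(y_a/e)\Bigr).
\]
The second equality thus follows from $k\sum_{j=0}^{k-1}B_2(t+j/k)=B_2(kt)$.

Adding $e'$ to one entry of $x$ multiplies $\omega'(x)$ by $(-1)^{e'+1}$. It permutes $k$ entries of $\overline{\iota x}$ cyclically and adds $e$ to $\delta(\iota x)$, so it multiplies $\omega(\iota x)$ by $(-1)^{(k-1)+(e+1)}=(-1)^{k(e'+1)}$. We may therefore assume that $x$, and hence $\iota x$, is reduced. For a reduced vector $y$, the exponent of $-1$ in $\omega(y)$ is
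\[
 \#\{a<b\mid y_a<y_b\}+N\lfloor\delta(y)/e\rfloor+\delta(y).
\]
For $y=\iota x$, the last two terms are $k$ times the corresponding terms for $x$. So is the first, up to the constant $\binom k2\bigl(N/k+\binom{N/k}2\bigr)$.
\end{proof}

In particular, Lemma~\ref{lem:pre} holds as written for $\bS^{(k)}$, with the original $\zeta$ and the restrictions of $\df$ and $\Fr$ to the fixed symbols.

\subsection{The Fourier matrices}

Choose a representative in each $A$-orbit of symbols, with $O$ among them. For $d\in A$, let $\cU_d$ be the set of pairs $(J,\psi)$, where $J$ is a representative of defect $d$ and $\psi\in\widehat{A_J}$. Let $\cU_0^d$ be the set of $(I,\chi)\in\cU_0$ such that $s(I)$ divides $d$. The set $\cU_d$ labels the unipotent characters of our family for the coset
\[
 G(e,e,n)\varphi^d,\qquad\varphi=\diag(\zeta,1,\dots,1),
\]
and $\cU_0^d$ labels the $\varphi^d$-stable unipotent characters of the untwisted family. For $d=e/t$ this coset is ${}^tG(e,e,n)$.

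\begin{definition}\label{def:fourier}
The Fourier matrix $\FS_d$ is the matrix indexed by $\cU_0^d\times\cU_d$ with entries
\[
 (\FS_d)_{(I,\chi),(J,\psi)}=\frac e{s(I)s(J)}\sum_{h\in A_I\cap A_J}\overline{\chi(h)}\,\psi(h)\,\bS^{(|h|)}_{I,J}.
\]
We denote by $\FF_0$ and $\FF_d$ the diagonal matrices given by $\Fr$ on $\cU_0^d$ and on $\cU_d$.
\end{definition}

The term $h=0$ is the pre-Fourier matrix. It is the only term when $s(I)$ and $s(J)$ are coprime, and in all cases
\begin{equation}\label{eq:sumrule}
 \sum_\psi(\FS_d)_{(I,\chi),(J,\psi)}=\frac e{s(I)}\,\bS_{I,J}.
\end{equation}

\begin{proposition}\label{prop:unitary}
The matrix $\FS_d$ is square and unitary. The matrix $\FS_0$ is symmetric, $\FS_0^2$ commutes with $\FF_0$, and $\FS_0^4=(\FS_0\FF_0)^3=1$. If $2d=0$, then $({}^t\FS_d\FF_0\FS_d\FF_d^2)^2={}^t\FS_d\FS_d$.
\end{proposition}

\begin{proof}
The unitary Fourier transforms of the groups $A_I$ and $A_J$ turn $\FS_d$ into the direct sum, over the $h$ of order dividing $g$, of the matrices
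\[
 M^h=\Bigl(\frac e{\sqrt{s(I)s(J)}}\,\bS^{(|h|)}_{I,J}\Bigr),
\]
where $I$ and $J$ run over those symbols of $\cU_0^d$ and $\cU_d$ which are fixed by $h$. Let $H_{a,b}$ be the space of functions $f$ on the $h$-fixed symbols which are supported in defect $a$ and satisfy $f(I+1)=\zeta^{-b}f(I)$. These spaces form an orthogonal decomposition of the space of all functions. By \eqref{eq:shift}, $\bS^{(|h|)}$ maps $H_{a,b}$ into $H_{-b,a}$, hence isometrically onto it, and $\bT$ maps $H_{a,b}$ onto $H_{a,a+b}$.

The orbit of a symbol $I$ of defect $a$ supports a non-zero element of $H_{a,b}$ exactly when $s(I)$ divides $b$. Normalize these elements to have norm $1$ and to be positive on the representatives. In the resulting bases, $M^h$ is the matrix of $H_{d,0}\to H_{0,d}$, so it is unitary. If $2d=0$, its transpose is the matrix of $H_{0,d}\to H_{d,0}$. Since $M^h=M^{-h}$, the other claims follow from Lemma~\ref{lem:pre}, which implies $(\bS\bT\bS\bT^2)^2=\bS^2$.
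\end{proof}

\subsection{Unipotent degrees and fake degrees}

We check that $\FS_d$ has the defining property of a Fourier matrix. The computation goes back to Malle \cite{Ma} and is not used later.

Write $w(a)=w_i$ for $a\in Y_i$. Call a symbol $I$ \emph{balanced} if its rows $R_0,\dots,R_{e-1}$ all have $m$ elements. It then has defect $0$, and its rows are the $\beta$-sets of a multipartition labelling an irreducible representation $V_I$ of $G(e,1,n)$. The graded multiplicity of $V_I$ in the coinvariant algebra of $\operatorname{Sym}(\CC^n)$ is $(q^{en}-1)C\phi_I$ (see \cite{St,Ma}), where
\[
 \phi_I=\prod_{c=0}^{e-1}\Bigl(\prod_{v\in R_c}q^{cv}\prod_{\substack{v,v'\in R_c\\v>v'}}(q^{ev}-q^{ev'})\Bigr),\qquad
 C=\frac{\prod_{j=1}^{n-1}(q^{ej}-1)}{q^{e^2\binom m3+\binom e2\binom m2}\prod_a\prod_{j=1}^{w(a)}(q^{ej}-1)}.
\]
Put $\phi_I=0$ if $I$ is not balanced.

Translating $I$ by $1$ tensors $V_I$ with the line spanned by the product $P$ of the $n$ basis vectors. As a graded representation, the coinvariant algebra of $G(e,1,n)$ is that of $G(e,e,n)$ tensored with $\CC[P]/(P^e)$. If $s(I)$ divides $d$, the restriction of $V_I$ to $\langle G(e,e,n),\varphi^d\rangle$ has $s(I)$ conjugate constituents. It follows that the fake degree of each of them on the coset $G(e,e,n)\varphi^d$ is
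\[
 \Feg_d(I,\chi)=\frac{(\zeta^dq^n-1)C}{s(I)}\sum_{j\in A}\zeta^{jd}\phi_{I+j}.
\]
Up to normalization by roots of unity, the unipotent degree of $(J,\psi)\in\cU_d$, for $J=[y]$, is Malle's product
\[
 \Deg_d(J,\psi)=\frac{e(\zeta^dq^n-1)C}{s(J)}\,G_J,\qquad
 G_J=\bar\kappa^m\epsilon(o)\epsilon(y)\prod_{a<b}\bigl(q^{w(a)}\zeta^{y_a}-q^{w(b)}\zeta^{y_b}\bigr).
\]

\begin{proposition}
We have $\FS_d\Deg_d=\Feg_d$.
\end{proposition}

\begin{proof}
The product in $G_J$ is the Vandermonde determinant $\det\bigl((q^{w(a)}\zeta^{y_a})^{o_b}\bigr)_{a,b}$. Group the columns by the residue of $o_b$ modulo $e$. The Laplace expansion gives
\[
 \sum_x\epsilon(o)\epsilon(x)\,\zeta^{\sum_ax_ay_a}\phi_{[x]},
\]
where $x$ runs over the regular reduced vectors. Hence $G=\overline{\bS}\phi$, that is $\phi=\bS G$. As $\phi$ is supported in defect $0$, the function $G$ is constant on orbits. By \eqref{eq:shift}, $\sum_j\zeta^{jd}\phi_{I+j}=e\sum_{\df J=d}\bS_{I,J}G_J$. It remains to group the $J$ into orbits and to use \eqref{eq:sumrule}.
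\end{proof}

\section{A crossed category from quantum general linear groups}\label{sec:gl}

\subsection{The category $\cC$}

The construction of this subsection is a variant of the one in \cite{La3}. Let $\cV$ be the Deligne product, over $1\leq i\leq r$, of the semisimplified categories of tilting modules for quantum $\mathfrak{gl}_{n_i}$ at the root of unity $\zeta^{-1/2}$. Let $\rho$ be the half-sum of the positive roots, so that $o-\rho$ is constant on each block.

Let $\cA$ be the set of $x\in\ZZ^N$ whose blocks $(x_a,\dots,x_b)$ satisfy $x_a>\dots>x_b>x_a-e$. Let $\varpi_i$ be the bijection of $\cA$ which replaces the $i$-th block by $(x_b+e,x_a,\dots,x_{b-1})$. The $\varpi_i$ generate a free action of $\ZZ^r$, whose orbits are the fibres of the surjection $x\mapsto[x]$ onto the set of symbols. We write $1_P$ for the indicator vector of a set $P$. We use the following standard description of $\cV$, see \cite[Section 3.3]{BK}, \cite{AS} and \cite[Section 2]{La3}.
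\begin{itemize}
\item The simple objects are the $L_x$, for $x\in\cA$, of highest weight $\lambda=x-o$. The sums of $\lambda$ over the blocks define a $\ZZ^r$-grading of $\cV$.
\item The standard ribbon structure has positive dimensions and twist $\zeta^{-(\lambda,\lambda+2\rho)/2}$. Its $S$-matrix, for highest weights $\lambda$ and $\lambda'$, is $D(\lambda+\rho,\lambda'+\rho)/D(\rho,\rho)$.
\item The objects $L_{o+1}$ and $L_{\varpi_io}$ are invertible. Tensoring with them sends $L_x$ to $L_{x+1}$ and to $L_{\varpi_ix}$.
\item (Pieri rule.) If $n_i<e$, the product of $L_x$ with the $p$-th exterior power of the vector representation of the $i$-th factor is $\bigoplus_PL_{x+1_P}$, over the $P\subset Y_i$ with $\#P=p$ and $x+1_P\in\cA$. The last condition means that $x+1_P$ is regular.
\end{itemize}

We multiply the pivotal structure of $\cV$ by $(-1)^{|\lambda|}\zeta^{-(\lambda,o-\rho)}$, which is a character of the grading group. Dimensions and twists are multiplied by this character, and so is the $S$-matrix in each variable. Since $o-\rho$ is constant on blocks, the new data are
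\[
 \theta_{L_x}=\Fr[x],\qquad S_{L_x,L_y}=(-1)^{|x-o|+|y-o|}D(x,y)/D(o,o).
\]
In $\cV\boxtimes\sVec$, put $X_x=L_x\boxtimes\Pi^a$, where $(-1)^a=(-1)^{|x-o|}\epsilon(x)\epsilon(o)$. Then
\begin{equation}\label{eq:SX}
 \theta_{X_x}=\Fr[x],\qquad S_{X_x,X_y}=\bS_{[x],[y]}/\bS_{O,O}.
\end{equation}
These numbers depend only on the symbols. Hence the invertible objects $Q_i=X_{\varpi_io}$ are transparent, of dimension $1$ and of twist $1$. We define
\[
 \cC=(\cV\boxtimes\sVec)/\langle Q_1,\dots,Q_r\rangle.
\]
The object $Q_i\otimes X_x$ is $X_{\varpi_ix}$ up to $\Pi$, and comparing dimensions shows that it is $X_{\varpi_ix}$. So the image of $X_x$ in $\cC$ depends only on $I=[x]$. We denote it by $X_I$ and we put $\Sigma=X_{O+1}$.

\begin{proposition}\label{prop:C}
The simple objects of $\cC$ are the $X_I$ and the $\Pi\otimes X_I$. The pair $(\cC,\Sigma)$ satisfies the hypothesis of Section~\ref{sec:crossed}. Moreover $\Sigma\otimes X_I\simeq X_{I+1}$, the degree of $X_I$ is $\df I$, and $\tau(\cC)=1/\bS_{O,O}$.
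\end{proposition}

\begin{proof}
The first claim holds because the group generated by the $Q_i$ acts freely. If $X_I$ is transparent, the rows $I$ and $O$ of the invertible matrix $\bS$ are proportional, so $I=O$. Thus $\cC$ is slightly degenerate.

By \eqref{eq:shift} and \eqref{eq:SX}, the invertible object $\Sigma$ has dimension $1$ and twist $1$, its double braiding with $X_I$ is $\zeta^{-\df I}$, and $\dim X_{I+1}=\dim X_I$. Comparing dimensions gives $\Sigma\otimes X_I\simeq X_{I+1}$, and $\Sigma$ has order $e$ because $s(O)=1$. Finally $\tau(\cC)=(\bS\bT^{-1}\bS)_{O,O}/\bS_{O,O}^2=1/\bS_{O,O}$ by Lemma~\ref{lem:pre}.
\end{proof}

\subsection{Signs in the Pieri rule}

Let $n_i<e$ and $1\leq p\leq n_i$. A \emph{move} $I\to J$ of type $(i,p)$ is a pair of symbols $I=[x]$ and $J=[x+1_P]$, with $P\subset Y_i$ of cardinality $p$. The set $Z=\{x_a\bmod e\mid a\in P\}$ of moved residues is determined by $I$, $J$ and $p$. Indeed, $1_{J_i}-1_{I_i}=1_{Z+1}-1_Z$ determines $1_Z$ up to an additive constant.

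The sign $\eta(I\to J)=\epsilon(x)\epsilon(x+1_P)$ does not depend on the choice of $x$. Let $E_{i,p}$ be the matrix with entry $\eta(I\to J)$ at each move of type $(i,p)$ and $0$ elsewhere. Let $\sigma_{i,p}(J)$ be the $p$-th elementary symmetric function of the $\zeta^{-c}$, for $c\in J_i$. Finally, let $\Lambda_{i,p}$ be the exterior power appearing in the Pieri rule, tensored with $\Pi^p$. It gives a simple object of $\cC$ of degree $p$.

\begin{lemma}\label{lem:pieri}\leavevmode
\begin{enumerate}
\item We have $\Lambda_{i,p}\otimes X_I\simeq\bigoplus_J\Pi^{a_J}\otimes X_J$, the sum being over the moves $I\to J$ of type $(i,p)$, with $(-1)^{a_J}=\eta(I\to J)$.
\item We have $E_{i,p}\bS=\bS\diag(\sigma_{i,p}(J))_J$ and $S_{\Lambda_{i,p},X_J}=\sigma_{i,p}(J)\dim X_J$.
\item For fixed $I$ and $(i,p)$, the numbers
\[
 \pi(I\to J)=\frac{\eta(I\to J)\,\bS_{J,O}}{\sigma_{i,p}(O)\,\bS_{I,O}}
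\]
are well defined, positive, and of sum $1$.
\item Any symbol can be reached from any other by a sequence of moves.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the Pieri rule combined with the definition of $X_x$. The first half of (2) is the identity $\sum_PD(x+1_P,y)=\sigma_{i,p}([y])D(x,y)$, in which the non-regular terms vanish. Its row $O$ gives the second half. In (3), $\pi(I\to J)$ is the dimension of a summand of $\Lambda_{i,p}\otimes X_I$ divided by the dimension of this product. The character by which we changed the pivotal structure and the signs coming from $\Pi$ cancel in this ratio, which is thus a ratio of positive dimensions.

For (4), we may work with one block such that $n_i<e$. The move of type $(i,n_i)$ translates $I_i$ by $1$. A move given by $P\neq Y_i$, followed by the one given by $Y_i\setminus P$, is also this translation. So every move can be undone by further moves. Keeping one element of $I_i$ at rest and pushing the others as far as possible turns $I_i$ into an arc, and any two arcs of the same length are translates of each other.
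\end{proof}

Let $K\subset A$ have order $l$ dividing $g$, and let $I\to J$ be a move of type $(i,p)$ with $I$ fixed by $K$. By uniqueness of $Z$, the symbol $J$ is fixed by $K$ if and only if $Z$ is. Hence moves of type $(i,p)$ between $K$-fixed symbols exist only if $l$ divides $p$, and they are exactly the moves of type $(i,p/l)$ for the data $(e/l,\bn/l)$. For such a move and $k$ dividing $l$, let $\eta_k$ be its sign computed with the data $(e/k,\bn/k)$. We put
\[
 \beta_h(I\to J)=(-1)^{p-p/|h|}\,\eta_1\,\eta_{|h|}\qquad(h\in K).
\]

\begin{lemma}\label{lem:beta}
The map $h\mapsto\beta_h(I\to J)$ is a character of $K$.
\end{lemma}

\begin{proof}
The sign $\nu=(-1)^{\lfloor(\delta(x)+p)/e\rfloor-\lfloor\delta(x)/e\rfloor}$ depends only on $\df I$ and $p$. It is the same for all the reduced data, since $\delta$, $p$ and $e$ are divided by the same integer. Therefore the product $\omega(x)\omega(x+1_P)$, computed with the data $(e/k,\bn/k)$, equals $\xi_k=(-1)^{p/k}\nu\eta_k$. Lemma~\ref{lem:reduce}, applied to the reduction from $e/k$ to $e/l$, gives $\xi_k=\xi_l^{l/k}$. Thus
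\[
 \beta_h=\xi_1\xi_{|h|}=\xi_l^{\,l-l/|h|}.
\]
This is trivial if $\xi_l=1$. If $\xi_l=-1$, it is the signature of the translation by $h$ on $K$.
\end{proof}

\subsection{Computation of the fixed point matrices}

\begin{theorem}\label{thm:fixed}
There are splittings $(u_I^h)_{h\in A_I}$ of the objects $X_I$ such that, for all symbols $I,J$ and all $h\in A_I\cap A_J$,
\[
 S^h_{X_I,X_J}=\bS^{(|h|)}_{I,J}/\bS_{O,O}.
\]
\end{theorem}

\begin{proof}
Start with arbitrary splittings, and fix a symbol $I_*$ with $s(I_*)=g$. We rescale the $u_I^h$ for each $h$ separately, without changing those of $I_*$. We then check that the new families are still splittings.

\emph{Step 1: two families of matrices with the same eigenvalues.} Let $h$ have order $k$ dividing $g$. In Steps 1 to 3, all symbols are fixed by $h$. Let $n_i<e$ and $1\leq p\leq n_i/k$. By Lemma~\ref{lem:pieri}(1), Proposition~\ref{prop:fixed}(3) applies to $\Lambda_{i,kp}$. It gives a matrix $B_{i,p}$, supported on the moves of type $(i,kp)$, with entries $\eta(I\to J)\,b_h(I\to J)$, where $b_h(I\to J)$ is a $k$-th root of unity.

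The matrix $\tilde E_{i,p}=(-1)^{(k-1)p}E'_{i,p}$, built from the reduced data, has the same support and has entries $\eta(I\to J)\,\beta_h(I\to J)$. The identity $\prod_{j=0}^{k-1}(1+t\zeta^{-c-je/k})=1+(-1)^{k-1}t^k\zeta^{-kc}$ shows that $\sigma_{i,kp}(J)=(-1)^{(k-1)p}\sigma'_{i,p}(J)$. (This is a case of the fixed point factorization of \cite{GW}.) With $\Delta_{i,p}=\diag(\sigma_{i,kp}(J))_J$, Lemma~\ref{lem:pieri}(2) for both sets of data gives
\begin{equation}\label{eq:eigen}
 B_{i,p}S^h=S^h\Delta_{i,p},\qquad \tilde E_{i,p}\bS^{(k)}=\bS^{(k)}\Delta_{i,p}.
\end{equation}

\emph{Step 2: a maximum principle.} We use the argument behind Wielandt's equality case in Perron--Frobenius theory \cite{Wi}. Let $O'$ be the special symbol of the reduced data, and put $t_I=S^h_{X_I,X_{O'}}/\bS^{(k)}_{I,O'}$. The $t_I$ are not all zero, since $S^h$ is invertible. For each type $(i,kp)$, the column $O'$ of the first equality in \eqref{eq:eigen} reads
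\[
 t_I=\sum_{I\to J}\pi'(I\to J)\,\frac{b_h(I\to J)}{\beta_h(I\to J)}\,t_J.
\]
By Lemma~\ref{lem:pieri}(3) for the reduced data, the $\pi'(I\to J)$ are positive and of sum $1$. Suppose that $|t_I|$ is maximal. Then $t_I$ is a convex combination, with positive coefficients, of points of the disc of radius $|t_I|$, so all these points equal $t_I$:
\begin{equation}\label{eq:gauge}
 b_h(I\to J)\,t_J=\beta_h(I\to J)\,t_I.
\end{equation}
In particular $|t_J|$ is maximal as well. By Lemma~\ref{lem:pieri}(4) for the reduced data, no $t_I$ vanishes and \eqref{eq:gauge} holds for every move. Since $b_h^k=\beta_h^k=1$, the ratios $t_{I_*}/t_I$ are $k$-th roots of unity. We replace $u_I^h$ by $(t_{I_*}/t_I)u_I^h$, whose $k$-th power is still the identity. After this change,
\begin{equation}\label{eq:b}
 b_h(I\to J)=\beta_h(I\to J)\quad\text{for every move between $h$-fixed symbols.}
\end{equation}

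\emph{Step 3: the matrix $S^h$.} We now have $B_{i,p}=\tilde E_{i,p}$. By \eqref{eq:eigen}, the invertible matrix $\Gamma=(\bS^{(k)})^{-1}S^h$ commutes with all the $\Delta_{i,p}$. The numbers $\sigma'_{i,p}(J)$ determine $J$, so $\Gamma$ is diagonal. Substitute $S^h=\bS^{(k)}\Gamma$ in Proposition~\ref{prop:fixed}(2) and cancel $\Gamma$ on the right:
\[
 \bS^{(k)}\Gamma\,\Theta^{-1}\bS^{(k)}=\tau(\cC)\,\Theta\,\bS^{(k)}\Theta=\tau(\cC)\,\bS^{(k)}\Theta^{-1}\bS^{(k)}.
\]
The second equality is Lemma~\ref{lem:pre} for the reduced data, because $\Theta=\bT'$ by Lemma~\ref{lem:reduce}. Hence $\Gamma$ is the scalar $\tau(\cC)=1/\bS_{O,O}$, which is the announced formula.

\emph{Step 4: multiplicativity.} Let $h$ and $h'$ have orders dividing $g$, and let $K$ be the group that they generate. For $I$ fixed by $K$, write $u_I^hu_I^{h'}=z_Iu_I^{h+h'}$ with $z_I\in\CC^*$. Let $I\to J$ be a move of type $(i,p)$ between $K$-fixed symbols. Tensor this equality with $\Lambda_{i,p}$ and restrict it to the summand indexed by $J$. By \eqref{eq:b} we get $\beta_h\beta_{h'}z_J=z_I\beta_{h+h'}$, so $z_J=z_I$ by Lemma~\ref{lem:beta}. These moves connect all the $K$-fixed symbols, and $z_{I_*}=1$. Hence $z_I=1$ for all $I$.
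\end{proof}

\subsection{The crossed $S$-matrices}

Let $\cD=\cC/A$. We use the splittings of Theorem~\ref{thm:fixed} to define its simple objects $X_{I,\chi}=(X_I)_\chi$.

\begin{theorem}\label{thm:main}
For every family of $G(e,e,n)$ as in Section~\ref{sec:fourier}, the category $\cD$ is a pivotal braided $\ZZ/e\ZZ$-crossed fusion category and $\cD_0$ is slightly degenerate. For every $d\in\ZZ/e\ZZ$:
\begin{enumerate}
\item up to $\Pi$, the simple objects of $\cD_d$ are indexed by $\cU_d$, and the $T_d$-stable simple objects of $\cD_0$ are indexed by $\cU_0^d$;
\item on the objects $X_{I,\chi}$ and $X_{J,\psi}$, the renormalized crossed $S$-matrix is the Fourier matrix of the coset $G(e,e,n)\varphi^d$:
\[
 e\,\bS_{O,O}\,S_{0,d}=\FS_d;
\]
\item the matrices $\FF_0$ and $\FF_d$ are given by the twists of the objects $X_I$ and $X_J$ of the equivariantization $\cC$.
\end{enumerate}
\end{theorem}

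\begin{proof}
By Proposition~\ref{prop:C}, Section~\ref{sec:crossed} and Lemma~\ref{lem:BK} apply, the stabilizer of $X_I$ is $A_I$, and its degree is $\df I$. This gives the first sentence and (1). Inserting Theorem~\ref{thm:fixed} in \eqref{eq:crossed} gives (2), and (3) is \eqref{eq:SX}.
\end{proof}

We write $O$ for the pair $(O,1)$. The following argument is the one used for the twisted Verlinde formulas of \cite{De,La1}.

\begin{corollary}\label{cor:verlinde}
For all $x,y,z\in\cU_0^d$, the number
\[
 N_{x,y}^z=\sum_{v\in\cU_d}\frac{(\FS_d)_{x,v}(\FS_d)_{y,v}\overline{(\FS_d)_{z,v}}}{(\FS_d)_{O,v}}
\]
lies in $\ZZ[\zeta^d]$. For $d=0$, these integers are the structure constants of $\Gr(\cD_0)/([\Pi]+1)$.
\end{corollary}

\begin{proof}
Let $K=\{h\in A\mid hd=0\}$. It contains the stabilizers of all the symbols occurring in $\cU_0^d$ and $\cU_d$. So the objects $X_x$ and $X_v$ are already defined and simple in $\cB_K$, and $(S_{0,d})_{x,v}$ is an entry of the $S$-matrix of $\cB_K$.

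Up to $\Pi$, a simple summand $Z$ of $X_x\otimes X_y$ in $\cB_K$ is a summand of $FX_L$ for a symbol $L$ of defect $0$. If $A_L\subset K$, then $Z\simeq\Sigma^j\otimes X_z$ up to $\Pi$, for some $j$ and some $z\in\cU_0^d$. In this case $S_{Z,X_v}=\pm\zeta^{-jd}S_{X_z,X_v}$, with a sign independent of $v$. If $A_L\not\subset K$, then $S_{Z,X_v}=0$. Indeed, for $v=(J,\psi)$ this entry is a linear combination of the $\bS^{(|h|)}_{L,J}$, and these vanish by \eqref{eq:shift} applied to a translation in $A_L\setminus K$.

By the character property of $S$, the vector $\bigl((\FS_d)_{x,v}(\FS_d)_{y,v}/(\FS_d)_{O,v}\bigr)_v$ is therefore a combination of the rows of $\FS_d$ with coefficients in $\ZZ[\zeta^d]$. By unitarity these coefficients are the $N_{x,y}^z$. For $d=0$ we have $\cB_K=\cD_0$, which gives the last claim.
\end{proof}

\subsection{Positivity}

It remains to see when the object $\Pi$ can be dispensed with.

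\begin{theorem}\label{thm:positivity}
The following assertions are equivalent.
\begin{enumerate}
\item The integer $e$ is odd, or the $n_i$ smaller than $e$ all have the same parity.
\item We have $\cD_0\simeq\cD_0^+\boxtimes\sVec$ for a non-degenerate braided pivotal fusion category $\cD_0^+$.
\item After conjugating $\FS_0$ by a diagonal matrix of signs, all the $N_{x,y}^z$ are non-negative.
\end{enumerate}
\end{theorem}

\begin{proof}
The category $\cV\boxtimes\sVec$ is graded by pairs $(\ell,a)\in\ZZ^r\times\ZZ/2\ZZ$. Let $(\mathbf e_i)$ be the standard basis of $\ZZ^r$. By the definition of $X_x$ and by \eqref{eq:eps}, the object $Q_i$ lies in the component $(e\mathbf e_i,e+n_i-1)$ and $X_{o+1}$ lies in the component $(\bn,m)$. For the objects of defect $0$, the vector $\ell$ belongs to the lattice
\[
 M=\Bigl\{\ell\in\ZZ^r\ \Big|\ \sum_i\ell_i\in e\ZZ,\text{ and }\ell_i\in e\ZZ\text{ if }n_i=e\Bigr\}.
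\]

Assume (1). We define a homomorphism $f\colon M\to\ZZ/2\ZZ$ as follows. If $e$ is odd, let $f(\ell)=\sum_in_i\ell_i$. If $e$ and all the $n_i$ are even, let $f(\ell)=\sum_i\ell_i/e$. In the remaining case, let $H=\{i\mid n_i=e\}$, choose $j\notin H$, and let $f(\ell)=(m-\#H)\ell_j+\sum_{i\in H}\ell_i/e$. In each case $f(e\mathbf e_i)=e+n_i-1$ and $f(\bn)=m$. So $f(\ell)+a$ vanishes on the $Q_i$ and on $X_{o+1}$, and it defines a $\ZZ/2\ZZ$-grading of $\cD_0$ in which $\Pi$ is odd. The even part $\cD_0^+$ satisfies $\cD_0\simeq\cD_0^+\boxtimes\sVec$, and it is non-degenerate since $\cD_0$ is slightly degenerate. This gives (2).

Assume (2). Replacing $X_x$ by $\Pi\otimes X_x$ whenever $X_x\notin\cD_0^+$ conjugates $\FS_0$ by signs, and the $N_{x,y}^z$ become the fusion coefficients of $\cD_0^+$. This gives (3).

Finally, suppose that (1) fails. Then $e$ is even, some $n_i<e$ is even, and some $n_j$ is odd. The object $U=\Lambda_{i,1}\otimes\Lambda_{j,1}^*$ of $\cV\boxtimes\sVec$ is simple, and its symbol $L$ has defect $0$. The set $L_i$ is a proper subset of $A$ made of at most two arcs, so $s(L)\leq2$. As $s(L)$ divides $n_j$, it equals $1$, and $U$ remains simple in $\cD_0$.

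The highest weight $(e-n_i+1,1,\dots,1)$ of $L_{\varpi_io}$ can be reached from $0$ in $e$ steps of the Pieri rule, by filling the first column and then the first row. The same holds for $j$. Hence $U^{\otimes e}$ contains $L_{\varpi_io}\otimes L_{\varpi_jo}^*$, which is $\Pi\otimes Q_i\otimes Q_j^*$ because $n_i+n_j$ is odd. In $\cD_0$, the object $U^{\otimes e}$ thus contains $\Pi$. It is homogeneous in $\cV\boxtimes\sVec$, so the dimensions of its simple summands in $\cD_0$ all have the same argument, and it does not contain the unit object. Therefore the coefficient of $1$ in $(\pm[U])^e=[U]^e\in R(\cD_0)$ is negative. Conjugating $\FS_0$ by signs amounts to changing the signs of basis elements other than $1$, so (3) fails.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Dihedral groups}

For $e>2$, the big family of $G(e,e,2)$ has entries $(0,1)$ and multiplicities $(e-2,2)$. Write a symbol of defect $d$ as $I_1=A\setminus\{a,b\}$ and $I_2=\{x,y\}$, with integer lifts such that $i=a-b$ and $j=x-y$ lie strictly between $0$ and $e$, and $x+y=a+b+d$. The orbits correspond to the pairs $(i,j)$ with $i-j\equiv d\pmod2$, modulo $(i,j)\sim(e-i,e-j)$. For $I$ of defect $0$ and $I'$ of defect $d$, Jacobi's identity on complementary minors gives
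\[
 e\,\bS_{I,I'}=\zeta^{-(a+b)d/2}\,\frac4e\,\sin\frac{\pi ii'}e\,\sin\frac{\pi jj'}e,
\]
up to a sign attached to each symbol.

For $d=1$, this is the crossed $S$-matrix obtained in \cite[Section 3]{La1} for dihedral groups with automorphism, up to these signs and a root of unity in each row. The latter reflects the choice of the isomorphisms $\gamma$ and the fact that $\varphi$ is a scalar multiple of a real automorphism.

For $d=0$ and $e$ even there is one degenerate orbit, given by $i=j=e/2$. The reduced family has one element, so $\frac e2\bS^{(2)}_{I,I}=1$ by Proposition~\ref{prop:unitary}. Definition~\ref{def:fourier} then gives
\[
 \frac e4\,\bS_{I,I}\pm\frac12=\frac{1-(-1)^{e/2}\pm e}{2e},
\]
which are the two exceptional entries of Lusztig's matrix \cite{Lu}.

\subsection{A family with several degenerate symbols}

Take the family of $G(4,4,8)$ with entries $(0,1,2,3)$ and multiplicities $(2,2,2,2)$. It has four degenerate orbits of defect $0$, which form the four-element family of $G(2,2,4)=W(D_4)$. Between them the pre-Fourier matrix vanishes, since each $2\times2$ determinant does. The corresponding $8\times8$ block of $\FS_0$ is
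\[
 \frac12\begin{pmatrix}\Phi&-\Phi\\-\Phi&\Phi\end{pmatrix},\qquad\text{where}\quad
 \Phi=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\]
is Lusztig's Fourier matrix in type $D_4$. By Theorem~\ref{thm:positivity}, the whole matrix $\FS_0$ comes, up to signs, from a non-degenerate category.

\subsection{A family with unavoidable signs}

The family of $G(4,4,3)$ with entries $(0,1,2)$ and multiplicities $(2,1,1)$ has six elements and does not satisfy the parity condition of Theorem~\ref{thm:positivity}. Whatever signs are chosen, its Fourier matrix is not the renormalized $S$-matrix of a non-degenerate braided fusion category with unit object $O$. Slightly degenerate categories are thus already needed in rank $3$. The same phenomenon was observed by computer for $\bigwedge^2S_1$ with $e=4$ in \cite{Cu}.

\end{document}
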